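\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\V}{\mathbb V}
\newcommand{\hg}{\mathbf g}
\newcommand{\hh}{\mathbf h}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\cG}{\mathcal G}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\Lp}{\mathscr L_p^g(f,\hg,\hh)}
\newcommand{\Vf}{\V_{f\hg\hh}^\dagger}
\newcommand{\half}{\tfrac12}
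\newcommand{\BF}{\mathrm{BF}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Fr}{\mathrm{Fr}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Diagonal classes and Beilinson--Flach elements]{An unconditional comparison of diagonal classes and Beilinson--Flach elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alonso, Omil-Pazos and Rivero compared a weighted Beilinson--Flach class with the diagonal class of an irregular weight-one Eisenstein series and two Hida families. They assume that a two-variable $p$-adic $L$-function is non-zero and that a Selmer group is torsion-free of rank one. We show that both hypotheses hold, unless one of the families has complex multiplication by the underlying quadratic field and a root number is $-1$, in which case both fail. It follows that the comparison is unconditional. The main step is the non-vanishing of the Hida--Rankin $p$-adic $L$-function on the central critical plane.
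\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Bertolini, Darmon and Venerucci \cite{BDV} related Heegner points to Beilinson--Kato classes by specializing a CM family at an Eisenstein series of weight one. Alonso, Omil-Pazos and Rivero \cite{AOR} used the same degeneration to relate diagonal classes to Beilinson--Flach elements. Their theorem rests on two hypotheses. One is a generic non-vanishing statement, of the kind conjectured by Greenberg \cite{Gr} for a single Hida family. The other prescribes the rank of a Selmer group. In this note we determine exactly when each of them holds.

\subsection{The set-up}

We work in the setting of \cite{AOR}. Let $p$ be an odd prime which splits in an imaginary quadratic field $K$, let $\varepsilon$ be the character of $K$, and let $f$ be the weight-one Eisenstein series attached to $1\oplus\varepsilon$. Let $\hg$ and $\hh$ be primitive Hida families, residually irreducible and $p$-distinguished, of coprime tame levels $N_g$ and $N_h$. The prime-to-$p$ parts of their characters satisfy $\chi_g\chi_h=\varepsilon$. In particular $\chi_g^2=\chi_h^2=1$. Put $N=N_gN_h$.

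The central critical twist $\V_{\hg\hh}^\dagger$ of $\V_\hg\hat\otimes\V_\hh$ is normalized by a crystalline base point, of weights $(l_0,m_0)$. It is free of rank four over $\Lambda_{\hg\hh}=\Lambda_\hg\hat\otimes_\cO\Lambda_\hh$. Here $\cO$ is the ring of integers of a $p$-adic field $L$, large enough for $\Lambda_{\hg\hh}$ to be a domain. Put $\Vf=V_f\otimes\V_{\hg\hh}^\dagger$, where $V_f\cong L\oplus L(\varepsilon)$ has an eigenbasis $v_{f,1},v_{f,\varepsilon}$. The following objects are normalized as in \cite{AOR}.
\begin{itemize}
\item[-] The $\hg$-dominant triple product $p$-adic $L$-function $\Lp$.
\item[-] The restrictions $L_p(\hg,\hh)$ and $L_p(\hg,\hh\otimes\varepsilon)$ of the $\hg$-dominant Hida--Rankin $p$-adic $L$-functions to the central plane $2\mathbf s=\mathbf l+\mathbf m-1$.
\item[-] The Selmer groups $H^1_{\rm bal}(\Q,\Vf)\subset H^1_{\cG\cup+}(\Q,\Vf)$, and the diagonal class $\kappa(f,\hg,\hh)$, which lies in the first one.
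\item[-] The Beilinson--Flach classes $\kappa_{\hg,\hh}$ and $\kappa_{\hg,\hh\otimes\varepsilon}$, and their weighted sum
\[
\BF(f,\hg,\hh)=v_{f,1}\otimes L_p(\hg,\hh\otimes\varepsilon)\,\kappa_{\hg,\hh}+v_{f,\varepsilon}\otimes L_p(\hg,\hh)\,\kappa_{\hg,\hh\otimes\varepsilon}.
\]
\item[-] The Atkin--Lehner pseudo-eigenvalue $\lambda_{N_g}(\hg)$ and the period $\Omega_{f,\gamma}\in L^\times$.
\end{itemize}
Theorem 1.1 of \cite{AOR} states that, \emph{if} $\Lp\ne0$ and $H^1_{\cG\cup+}(\Q,\Vf)$ is torsion-free of rank one, then $\BF(f,\hg,\hh)$ is balanced and
\begin{equation}\label{eq:main}
\lambda_{N_g}(\hg)\cdot\BF(f,\hg,\hh)=\Omega_{f,\gamma}\cdot\Lp\cdot\kappa(f,\hg,\hh).
\end{equation}

\subsection{Main results}

\begin{definition}
The ordered pair $(\hg,\hh)$ is \emph{degenerate} if either $\hh$ has CM by $K$ and $\varepsilon(N_g)=+1$, or $\hg$ has CM by $K$ and $\varepsilon(N_h)=-1$.
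\end{definition}

For a degenerate pair, the interpolated $L$-functions are self-dual with root number $-1$. Our first result says that there is no other obstruction.

\begin{theorem}\label{thm:A}
Each of $\Lp$, $L_p(\hg,\hh)$ and $L_p(\hg,\hh\otimes\varepsilon)$ vanishes identically if and only if $(\hg,\hh)$ is degenerate.
\end{theorem}

\begin{theorem}\label{thm:B}
Let $(\hg,\hh)$ be any pair as above.
\begin{enumerate}
\item The module $H^1_{\cG\cup+}(\Q,\Vf)$ is torsion-free. Its rank is one if $(\hg,\hh)$ is not degenerate, and at least two otherwise.
\item The class $\BF(f,\hg,\hh)$ lies in $H^1_{\rm bal}(\Q,\Vf)$, and \eqref{eq:main} holds. Its two sides are non-zero if and only if $(\hg,\hh)$ is not degenerate.
\end{enumerate}
\end{theorem}

Thus the two hypotheses of \cite{AOR} are equivalent, and they are automatic if neither family has CM by $K$. No large image assumption is made. The factorization formula of \cite[Cor.~1.4]{AOR}, which is obtained by applying a big logarithm to \eqref{eq:main}, also becomes unconditional.

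\begin{remark}
Degenerate pairs exist. Take $K=\Q(\sqrt{-7})$ and $p=11$, with $\hg$ passing through $\Delta$ and $\hh$ through the CM newform of weight $3$ and level $7$. Note also that $(\hg,\hh)$ and $(\hh,\hg)$ are never both degenerate.
\end{remark}

\begin{remark}
Like \cite{AOR}, the proof of Theorem \ref{thm:B} uses the classes of \cite{KLZ}, where Hida families are treated for $p\ge5$. For $p=3$ it therefore depends on the same extension of \cite{KLZ} as \cite{AOR} does. The non-vanishing arguments apply to all odd $p$.
\end{remark}

The argument has four steps.
\begin{enumerate}
\item[(a)] If $\Lp=0$ and $\hh$ is not CM, we spread the vanishing from $\hh$ to a positive proportion of all newforms of a fixed weight and $p$-power level.
\item[(b)] We show that the newforms whose central values vanish against every member of $\hg$ have density zero.
\item[(c)] If $\hh$ is CM, we compute instead a first moment over anticyclotomic characters.
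\item[(d)] We bound the Selmer group by means of Beilinson--Flach classes, and apply the theorem of \cite{AOR}.
\end{enumerate}

\subsection{Related works}

The recent comparisons of Polo and Rivero \cite{PR} build on \cite{AOR} and retain its Selmer hypotheses. When one family has CM by $K$, Theorem \ref{thm:A} concerns self-dual anticyclotomic twists, and it overlaps with the results of Cornut--Vatsal \cite{CV} and Hsieh \cite{Hs}. In all other cases the $L$-functions are not self-dual. For Galois averages of Rankin--Selberg values in the CM case, see Van Order \cite{VO}.

In step (a), the extension of Hida's function to non-ordinary forms follows Hida \cite{Hi88} and Loeffler \cite{Lo}. The use of Harris's theorem to count automorphic forms comes from Calegari--Emerton \cite{CE}. Step (b) uses Linnik's device of raising a Dirichlet polynomial to a power, as in \cite{DK}, and removes harmonic weights in the manner of \cite{KM}. The sieve argument in step (c) is modelled on Holowinsky \cite{Ho} and Khayutin \cite{Kh}.

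Step (d) is a variant of Kolyvagin's argument \cite{Ru}, which gives the required bound under a large image hypothesis in \cite{KLZ}. Euler system arguments without such hypotheses are also the subject of \cite{HR}. We include a direct proof of the case we need, and claim no priority for that principle.

\section{Preliminaries}

This section collects facts about central values and Hida families. We fix embeddings of $\overline\Q$ into $\mathbb C$ and $\overline\Q_p$. Implied constants may depend on $p$, $N$ and the weights.

\subsection{Central values}

For a newform $h$ of weight $m$, let $\pi_h$ be its unitary automorphic representation and put $\lambda_h(n)=a_n(h)n^{-(m-1)/2}$. The local components of $\pi_h$ are tempered, and $|\lambda_h(n)|\le d(n)$. Let $g$ be a newform of weight $l>m$, with $l-m$ odd. We write $L(s,g\times h)$ for the primitive Rankin--Selberg $L$-function, centred at $s=\half$. By temperedness, removing finitely many Euler factors does not affect its central vanishing. By Shimura \cite[Thm.~3]{Sh},
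\begin{equation}\label{eq:galois}
L(\half,g\times h)=0\iff L(\half,g^\sigma\times h^\sigma)=0\qquad(\sigma\in G_\Q).
\end{equation}

Given $m\ge3$ and a power $Q$ of $p$, let $\cN(Q)$ be the set of newforms of weight $m$, level $N_hQ$ and character $\chi_h$. Then $\#\cN(Q)\ll Q$. Put $\cN=\bigcup_Q\cN(Q)$.

\begin{lemma}\label{lem:local}
Let $g$ have weight $l>m$, level $N_gp^{2r}$ and character $\chi_g$, and suppose that $\pi_{g,p}$ is a principal series. Let $h\in\cN(Q)$, where $Q>p^{2r+2}$ or $Q=p^r=1$. Then $L(s,g\times h)$ has conductor $(NQ)^2$, and its Euler factor at $p$ is trivial if $Q>1$. If $h$ (resp.\ $g$) has CM by $K$, it is self-dual with root number $-\varepsilon(N_g)$ (resp.\ $\varepsilon(N_h)$).
\end{lemma}

\begin{proof}
Write $\pi_{g,p}=\pi(\mu_1,\mu_2)$. Both $\mu_i$ have conductor $p^r$. Twisting $\pi_{h,p}$ by $\mu_i$ therefore preserves its conductor, and the twist has trivial Euler factor if $Q>1$. As $p$ splits in $K$, the two twists are dual to each other. Their central characters are even, so the root number at $p$ is $1$.

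Let $\ell^c$ exactly divide $N_g$. Then $\pi_{h,\ell}$ is unramified, so the local conductor is $\ell^{2c}$ and the local root number is $\chi_h(\ell)^c\epsilon(\half,\pi_{g,\ell})^2$. The primes dividing $N_h$ are symmetric, and the root number at infinity is $(-1)^l$. If $h$ has CM by $K$, then $\chi_h=\varepsilon$, $\chi_g=1$ and $l$ is even. Both forms are self-dual, so $\epsilon(\half,\pi_{g,\ell})^2=1$ and $\epsilon(\half,\pi_{h,\ell})^2=\varepsilon_\ell(-1)$. The product is $-\varepsilon(N_g)$. If $g$ has CM by $K$, the computation is the same, with $l$ odd.
\end{proof}

\subsection{Hida families}\label{subsec:hida}

Let $\cW_\hg$ be the set of arithmetic points $y$ of $\hg$ of weight $l\ge3$ with $l\equiv l_0\pmod{2(p-1)}$. The form $\hg_y$ has character $\chi_g\epsilon_y$, where $\epsilon_y$ has $p$-power order and conductor. Square roots of such characters are always taken of $p$-power order. Let $g_y$ be the newform attached to $\hg_y\otimes\epsilon_y^{-1/2}$. It has character $\chi_g$ and is a principal series at $p$. Its level is $N_gp^{2r}$, where $p^r$ is the conductor of $\epsilon_y$. We call $y$ \emph{crystalline} if $r=0$. Define $\cW_\hh$, $\epsilon_z$ and $h_z$ in the same way.

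The crystalline pairs $(y,z)$ of weights $l>m$ are Zariski dense in $\operatorname{Spec}\Lambda_{\hg\hh}$. At such a pair, the Euler factors in the interpolation formulae \cite[Thms.~3.2 and 3.6]{AOR} do not vanish. Hence $L_p(\hg,\hh)$, $L_p(\hg,\hh\otimes\varepsilon)$ and $\Lp^2$ specialize to non-zero multiples of $L(\half,g_y\times h_z)$, of its complex conjugate, and of their product. So each of the three functions is zero if and only if
\begin{equation}\label{eq:V}\tag{V}
L(\half,g_y\times h_z)=0\quad\text{for all crystalline $(y,z)$ of weights $l>m$.}
\end{equation}
By Lemma \ref{lem:local}, degenerate pairs satisfy \eqref{eq:V}. Theorem \ref{thm:A} amounts to the converse.

Suppose that $\epsilon_z$ has conductor $p^j>1$, and let $d_z$ be the degree of the Hecke field of $\hh_z$ over $\Q(\mu_{p^\infty})$, that is, the degree of their compositum over $\Q(\mu_{p^\infty})$. Then $\hh_z$ has $\gg d_zp^j$ Galois conjugates. The map $\hh_z^\sigma\mapsto h_z^\sigma$ is at most two-to-one, since the twisting character must make one of the two inducing characters at $p$ unramified. Thus, for a fixed number field $F$,
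\begin{equation}\label{eq:orbit}
\#\{h_z^\sigma:\sigma\in G_F\}\gg_F d_z\,p^j.
\end{equation}
The same holds for $\hg$. We shall use the following result of Hida \cite{Hi11,Hi14}.

\begin{theorem}[Hida]\label{thm:hida}
If $\hh$ is not a CM family, then $d_z$ is unbounded on the arithmetic points of any fixed weight $m\ge2$.
\end{theorem}

\subsection{An approximate functional equation}

Let $g,h$ be as in Lemma \ref{lem:local}, with $Q>1$. Let $w$ be the root number and $\gamma(s)$ the archimedean factor of $L(s,g\times h)$. For a finite set of primes $\cS$ containing those which divide $Np$, write
\[
E(s)=\prod_{\ell\in\cS}L_\ell(s,g\times h)^{-1}=\sum_de_dd^{-s},\qquad E=E(\half).
\]
A dash on a sum restricts it to integers or ideals prime to $\cS$. Put
\[
A_d=\sideset{}{'}\sum_n\frac{\lambda_g(n)\lambda_h(n)}{\sqrt n}\,W\Big(\frac n{dNQ}\Big),\qquad
W(u)=\frac1{2\pi i}\int_{(2)}\frac{\gamma(\half+s)L^\cS(1+2s,\varepsilon)}{\gamma(\half)L^\cS(1,\varepsilon)}\,u^{-s}\frac{ds}s.
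\]
Moving the contour shows that, for a constant $C$,
\begin{equation}\label{eq:W}
|W(u)-1|\le C^{\#\cS}u^{1/4},\qquad |W(u)|\le C^{\#\cS}(1+u)^{-2}.
\end{equation}

\begin{lemma}\label{lem:afe}
If $L(\half,g\times h)=0$, then $E\sum_dd^{-1/2}\big(\bar e_dA_d+we_d\bar A_d\big)=0$.
\end{lemma}

\begin{proof}
The entire function $\Xi(s)=(NQ)^s\gamma(s)L(s,g\times h)E(s)\overline{E(1-\bar s)}$ vanishes at $\half$ and satisfies $\Xi(s)=w\,\overline{\Xi(1-\bar s)}$. Hence $I=\frac1{2\pi i}\int_{(2)}\Xi(\half+s)\,ds/s$ satisfies $I+w\bar I=0$. Since
\[
E(s)L(s,g\times h)=L^\cS(2s,\varepsilon)\sideset{}{'}\sum_n\lambda_g(n)\lambda_h(n)n^{-s},
\]
the integral $I$ is a non-zero real multiple of $\sum_dd^{-1/2}\bar e_dA_d$.
\end{proof}

\subsection{The large sieve}

Let $\mathcal F$ be a set of newforms with the same weight $m\ge3$, level $M$ and character. Let $\langle h,h\rangle$ be the Petersson norm, not divided by the volume. For all complex numbers $a_n$,
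\begin{equation}\label{eq:sieve}
\sum_{h\in\mathcal F}\frac1{\langle h,h\rangle}\Big|\sum_{n\le X}a_n\lambda_h(n)\Big|^2\ll\Big(1+\frac XM\Big)\sum_{n\le X}|a_n|^2.
\end{equation}
Indeed, the strip $0<\re\tau\le1$, $\operatorname{Im}\tau>1/X$ meets each $\Gamma_0(M)$-orbit $O(1+X/M)$ times \cite[Lemma 2.10]{Iw}. By Parseval, $\sum_{n\le X}|a_n(F)|^2n^{1-m}\ll(1+X/M)\langle F,F\rangle$ for every cusp form $F$, and \eqref{eq:sieve} is the dual inequality. We also recall the standard bound $\langle h,h\rangle\le M^{1+o(1)}$.

\section{$p$-adic $L$-functions}

In this section we show that \eqref{eq:V} forces many more central values to vanish. The point is that Hida's construction does not require the non-dominant form to be ordinary.

\subsection{A criterion for vanishing}

Put $M=N^3$. Let $\mathcal E$ be the value at $s=0$ of the weight-one Eisenstein series
\[
\sum_{\Gamma_\infty\backslash\Gamma_0(M)}\varepsilon(d)(c\tau+d)^{-1}|c\tau+d|^{-2s}.
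\]
It is holomorphic, and we scale it to have algebraic integer coefficients. Let $\hg^*$ be the primitive family attached to $\hg\otimes\chi_g$. For $y\in\cW_\hg$, let $\lambda_y$ be the functional on $p$-adic cusp forms of tame level $M$, with the weight and character of $\hg_y^*$, defined as follows: apply the ordinary projector $e$, take the trace to tame level $N_g$, and extract the coefficient of $\hg_y^*$.

Let $h$ be a newform of weight $m\ge3$, tame level $N_h$ and character $\chi_h\epsilon$, where $\epsilon$ has $p$-power order and conductor. Suppose that $y$ has weight $l=m+1+2t$ with $t\ge0$. Put $\nu=(\epsilon_y/\epsilon)^{1/2}$ and
\[
\Phi_y(h)=\lambda_y\Big(\sum_{p\nmid n}n^t\nu(n)a_n(\mathcal E)q^n\cdot\sum_{(n,Np)=1}a_n(h)q^n\Big).
\]

\begin{proposition}\label{prop:period}
We have $\Phi_y(h)=0$ if and only if $L(\half,g_y\times h\otimes\epsilon^{-1/2})=0$.
\end{proposition}

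\begin{proof}
Let $\pi$ be the representation generated by $\hg_y^*$, and let $\sigma=\nu\boxplus\nu\varepsilon$. After applying $e$, the operator $(q\,d/dq)^t$ can be replaced by the Maass--Shimura operator $\delta^t$ followed by holomorphic projection \cite{Hi88}. Consider the map sending holomorphic vectors $F_1\in\sigma$, $F_2\in\pi_h$ to the $\pi$-component of $\delta^tF_1\cdot F_2$. By the Rankin--Selberg method \cite{Ja,Sh}, it is a non-zero multiple of
\[
L(\half,\pi^\vee\times\pi_h\otimes\nu)\cdot\bigotimes_{v<\infty}\mathcal M_v.
\]
Here $\mathcal M_v:\sigma_v\otimes\pi_{h,v}\to\pi_v$ is the non-zero equivariant map given by the normalized local zeta integral. The $L$-value is the one in the statement, so it remains to check that no local contribution to $\Phi_y(h)$ vanishes.

This is clear for $v\nmid Np$. For $v\mid N$ we pair with the new vector of $\pi_v$. The Eisenstein section is supported on the product of the Borel subgroup and $K_0(M)_v$, and the depleted form $h$ has Kirillov function $1_{\Z_v^\times}$. So the zeta integral is a non-zero volume.

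At $p$, both inputs have Kirillov function $1_{\Z_p^\times}$. The ordinary projection is given by a non-zero functional on the Jacquet module of $\pi_p$. On it $\operatorname{diag}(a,1)$ acts by an unramified character $\xi$ with $|\xi(a)|=|a|^{1/2}$. Let $\beta$ be the composite of this functional with $\mathcal M_p$. Then $\beta\ne0$, since $\pi_p$ is irreducible. By equivariance under the Borel subgroup, there is a constant $c$ such that
\[
\beta(W_1,W_2)=c\int_{\Q_p^\times}W_1(a)W_2(-a)\xi(a)^{-1}d^\times a
\]
for compactly supported Kirillov functions $W_1,W_2$. If $c=0$, unipotent invariance shows that $\beta$ factors through the tensor product of the Jacquet modules of $\sigma_p$ and $\pi_{h,p}$. By temperedness, the characters occurring there have absolute value $|a|^b$ with $b\ge1$, so none equals $\xi$. Hence $c\ne0$, and $\beta(1_{\Z_p^\times},1_{\Z_p^\times})\ne0$.
\end{proof}

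\begin{corollary}\label{cor:wild}
If \eqref{eq:V} holds, then $L(\half,g_y\times h_z)=0$ for all $(y,z)\in\cW_\hg\times\cW_\hh$ of weights $l>m$.
\end{corollary}

\begin{proof}
The numbers $n^t\nu(n)$ are specializations of elements of $\Lambda_{\hg\hh}$. By Hida's construction \cite{Hi88}, the $\Phi_y(\hh_z)$ are therefore the values of an element of $\Lambda_{\hg\hh}\otimes_{\Lambda_\hg}\operatorname{Frac}\Lambda_\hg$ with no poles on $\cW_\hg$. This element vanishes on a dense set, so it is zero.
\end{proof}

\subsection{Spreading out the zeros}

Fix weights $l>m$ occurring in $\cW_\hg$ and $\cW_\hh$. Let $\mathcal Y$ be the set of points of $\cW_\hg$ of weight $l$, and put
\[
Z=\{h\in\cN:\ L(\half,g_y\times h)=0\text{ for all }y\in\mathcal Y\}.
\]

\begin{proposition}\label{prop:spread}
The set $Z$ is stable under $G_F$ for some number field $F$. If \eqref{eq:V} holds and $\hh$ is not CM, then $\#(Z\cap\cN(Q))\gg Q$ for infinitely many $Q$.
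\end{proposition}

\begin{proof}
Let $G_j$ be the kernel of $\mathrm{SL}_2(\Z_p)\to\mathrm{SL}_2(\Z/p^j)$. Consider the completed $H^1$ of the modular curves of tame level $\Gamma_1(N_h)$, tensored with $\operatorname{Sym}^{m-2}L^2$. It is an admissible Banach representation of $\GL_2(\Z_p)$, and its invariants under an open subgroup are the classical cohomology at that level \cite{Em}. Let $\Pi$ be the closed subspace on which $\widehat\Z^\times$ acts by $\chi_h$ and all degeneracy traces to lower tame level vanish. By Eichler--Shimura, $\Pi^{G_j}\otimes\overline\Q_p$ is the sum of two copies of $\pi_{h,p}^{G_j}$ for each $h\in\cN$, and of an Eisenstein part. Counting cusps modulo the centre shows that the latter has dimension $O(p^{2j})$.

Let $\mathbb T$ be the compact $\cO$-algebra topologically generated by the Hecke operators away from $Np$. It acts on $\Pi$, and each $h\in\cN$ is a continuous point of it. Fix $y\in\mathcal Y$. Ordinary forms of given weight, tame level and character span a finite-dimensional space. So $\lambda_y$ is a finite combination of the functionals $\lim_ja_{np^{j!}}$. By compactness of $\mathbb T$, the function $\Phi_y$ on $\cN$ is thus given by an element of $\mathbb T\otimes_\cO L'$, for a finite extension $L'/L$. By Proposition \ref{prop:period} and \eqref{eq:galois}, the coordinates of this element in an $L$-basis of $L'$ vanish at $h$ if and only if $L(\half,g_{y'}\times h)=0$ for all $G_L$-conjugates $y'$ of $y$.

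Let $\Pi_Z\subset\Pi$ be the common kernel of these coordinates, for all $y\in\mathcal Y$. Then
\begin{equation}\label{eq:count}
\dim\Pi_Z^{G_j}=2\sum_{h\in Z}\dim\pi_{h,p}^{G_j}+O(p^{2j}).
\end{equation}
By admissibility, descending chains of closed subrepresentations of $\Pi$ stabilize. Hence $\Pi_Z$, and so also $Z$, is already defined by a finite $G_L$-stable subset $\mathcal Y_0\subset\mathcal Y$. By \eqref{eq:galois}, $Z$ is stable under $G_F$, where $F$ is generated by the coefficients of the $g_y$ with $y\in\mathcal Y_0$.

Harris's theorem \cite{Ha}, \cite[Thm.~2.1]{BLLS}, states that the $G_j$-coinvariants of a finitely generated $\Z_p[[G_1]]$-module of rank $r$ have $\Z_p$-rank $r[G_1:G_j]+O(p^{2j})$. Applying it to the dual of $\Pi_Z$ gives
\[
\dim\Pi_Z^{G_j}=\rho\,p^{3j}+O(p^{2j})\qquad\text{for some }\rho\ge0.
\]

Now assume \eqref{eq:V}, and that $\hh$ is not CM. By Corollary \ref{cor:wild}, $Z$ contains every $h_z$ of weight $m$, and hence its $G_F$-conjugates. If $\epsilon_z$ has conductor $p^j$, each conjugate has $\dim\pi_p^{G_j}=(p+1)p^{j-1}$. By \eqref{eq:orbit}, the sum in \eqref{eq:count} is then $\gg d_zp^{2j}$. Theorem \ref{thm:hida} forces $\rho>0$.

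For every $h\in\cN(Q)$ we have $\dim\pi_{h,p}^{G_j}\ll p^j$, and this space is zero unless $Q\le p^{2j}$; see \cite{Ca}. Therefore $\sum_{Q\le p^{2j}}\#(Z\cap\cN(Q))\gg p^{2j}$ for large $j$, which implies the claim.
\end{proof}

\section{Non-vanishing of central values}

We now prove Theorem \ref{thm:A}, treating non-CM and CM families $\hh$ separately.

\subsection{Simultaneous vanishing is rare}

Fix weights $l>m\ge3$, a real number $\delta>0$ and a prime $\ell_1\nmid Np$ inert in $K$. Let $R$ and $Q$ be powers of $p$ tending to infinity, with
\[
R^{1/4}\le\log Q\le R^{1/2},\qquad\text{and put }Y=R^{1/24}.
\]
Let $B$ be a set of at least $\delta R$ newforms of weight $l$, level $N_gR^2$ and character $\chi_g$, which are principal series at $p$. Write $\mathbb E_g$ for the average over $B$. All estimates below are uniform in $B$.

\begin{proposition}\label{prop:rare}
Assume one of the following:
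\begin{enumerate}
\item[(a)] $|\lambda_g(\ell_1)|\ge\delta$ for all $g\in B$;
\item[(b)] every $g\in B$ has CM by $K$, and $\varepsilon(N_h)=1$.
\end{enumerate}
Then only $o(Q)$ forms $h\in\cN(Q)$ satisfy $L(\half,g\times h)=0$ for all $g\in B$.
\end{proposition}

Averaging over $B$ will shorten the approximate functional equation to length $Y$, thanks to the next lemma.

\begin{lemma}\label{lem:b}
Let $|c_g|\le1$. Put $b(n)=\mathbb E_g\,c_g\lambda_g(n)$ if $(n,Np)=1$, and $b(n)=0$ otherwise. Then
\[
\sum_{n\le2X}|b(n)|^2\le\begin{cases}XR^{-1/96+o(1)}&\text{if }Y\le X\le R^2,\\ XR^{-1+o(1)}&\text{if }X\ge R^2.\end{cases}
\]
\end{lemma}

\begin{proof}
For $X\ge R^2$, \eqref{eq:sieve} gives
\begin{equation}\label{eq:Bsieve}
\mathbb E_g\Big|\sum_{n\le X}a_n\lambda_g(n)\Big|^2\le XR^{-1+o(1)}\sum|a_n|^2,
\end{equation}
and the second bound follows by duality. Let $Y\le X\le R^2$, so that $X^{48}\ge R^2$. Let $|a_n|\le1$ be supported on the $n\le2X$ prime to $Np$. By the Hecke relations,
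\[
\Big(\sum a_n\lambda_g(n)\Big)^{48}=\sum_{n\le(2X)^{48}}a_n'\lambda_g(n),\qquad|a_n'|\le R^{o(1)}(X^{48}/n)^{1/2},
\]
with $a_n'$ independent of $g$. Indeed, $a'_n$ collects the products $n_1\cdots n_{48}=nk^2$, each with a coefficient of size $R^{o(1)}$. Thus \eqref{eq:Bsieve} gives $\mathbb E_g|\sum a_n\lambda_g(n)|^{96}\le X^{96}R^{-1+o(1)}$. By H\"older's inequality, $\sum_{n\le2X}|b(n)|\le XR^{-1/96+o(1)}$. We conclude using $|b(n)|\le d(n)$.
\end{proof}

To show that the short sum is rarely small, we use an inequality of Carbery and Wright \cite[Thm.~8]{CW}. If $\mu$ is a log-concave probability measure on $\mathbb R^n$, $P$ is a real polynomial of degree at most $D$, $\kappa\ge1$ and $\alpha>0$, then
\begin{equation}\label{eq:CW}
\Big(\int|P|^{\kappa/D}d\mu\Big)^{1/\kappa}\mu\{|P|\le\alpha\}\le C\kappa\,\alpha^{1/D}
\end{equation}
with an absolute constant $C$.

\begin{proof}[Proof of Proposition \ref{prop:rare}]
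\emph{Step 1: local parameters.} For $\ell\mid N_h$, the representation $\pi_{h,\ell}$ has fixed conductor and central character. It is thus one of finitely many discrete series, or a principal series $\pi(\mu_1,\mu_2)$ with finitely many possibilities for the $\mu_i|_{\Z_\ell^\times}$. We may restrict to a subset $\mathcal F\subset\cN(Q)$ on which these data are constant. Twist all $h\in\mathcal F$ by a fixed character unramified outside $N_h$, and all $g\in B$ by its inverse, so as to make each $\mu_1$ unramified. This changes neither $L(s,g\times h)$ nor the bounds of Lemma \ref{lem:b}. The twisted forms, still denoted $h$, have a common level $\asymp Q$ and a common character $\chi$. For a function $\phi$ on $\mathcal F$, put
\[
\|\phi\|^2=\sum_{h\in\mathcal F}\frac{|\phi(h)|^2}{\langle h,h\rangle}.
\]
The \emph{mass} of a subset is $\|\phi\|^2$ for its indicator function $\phi$. By \eqref{eq:sieve}, the total mass is $O(1)$.

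To each prime $\ell\le Y$ other than $p$ we attach a probability space $\Omega_\ell$ and a coordinate $x_\ell(h)\in\Omega_\ell$.
\begin{itemize}
\item[-] If $\pi_{h,\ell}$ is unramified, $\Omega_\ell=[-2,2]$ with the Sato--Tate measure, and $x_\ell(h)=\chi(\ell)^{-1/2}\lambda_h(\ell)$.
\item[-] If it is a ramified principal series, $\Omega_\ell$ is the unit circle with Haar measure, and $x_\ell(h)=\lambda_h(\ell)$.
\item[-] If it is a discrete series, $\Omega_\ell$ is a point.
\end{itemize}
Let $(\Omega,\mu)$ be the product. Polynomials on $\Omega$ may involve negative powers of the circle variables. If $n$ is composed of primes of the first two types, then $\lambda_h(n)=\lambda_n(x(h))$, and the polynomials $\lambda_n$ are orthonormal. Let $\phi$ be a polynomial of degree at most $Y^4$ in each variable. After multiplication by a monomial in the circle variables, it is a combination of the $\lambda_n$ with $n\le e^{4Y^5}\le Q$. So \eqref{eq:sieve} gives
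\begin{equation}\label{eq:transfer}
\|\phi(x(\cdot))\|^2\ll\int|\phi|^2d\mu.
\end{equation}

\emph{Step 2: averaging over $B$.} Let $\cS$ be the set of primes up to $\sqrt{\log R}$. The local factors of $\pi_{g,\ell}\times\pi(\mu_1,\mu_2)$ are products of those of the $\pi_{g,\ell}\otimes\mu_i$. Hence the quantities $E$, $e_d$ and $w$ of Lemma \ref{lem:afe} are values at $x(h)$ of polynomials $E_g$, $e_{g,d}$ and $w_g$ in the $x_\ell$ with $\ell\in\cS$. They have bounded degree in each variable, and $w_g$ is a monomial of modulus one in the circle variables. Their numbers of terms, their coefficients, and the integers $d$ which occur are all at most $R^{o(1)}$. Put
\[
S_g=\sideset{}{'}\sum_{n\le Y}\frac{\lambda_g(n)\lambda_n}{\sqrt n},\qquad P=\mathbb E_g\big(|E_g|^2S_g+w_gE_g^2\,\overline{S_g}\big).
\]

Let $\mathcal A\subset\mathcal F$ be the set of $h$ whose central values vanish for all $g\in B$. Average Lemma \ref{lem:afe} over $B$, and use \eqref{eq:W} for the terms $n\le Y$. For $h\in\mathcal A$ we get $P(x(h))=T(h)+O(Q^{-1/5})$. Here $T$ is a sum of $R^{o(1)}$ terms. Each is a function of size $R^{o(1)}$ multiplied by
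\[
\sideset{}{'}\sum_{n>Y}\frac{b(n)\lambda_h(n)}{\sqrt n}\,W\Big(\frac n{dNQ}\Big)
\]
or by its conjugate, with $b$ as in Lemma \ref{lem:b} and independent of $h$.

By \eqref{eq:sieve} and that lemma, the range $n\le Q$ of this sum has squared norm at most
\[
R^{-1/96+o(1)}+R^{-1+o(1)}\log Q.
\]
A dyadic block $n\asymp X>Q$ has squared norm at most $R^{-1+o(1)}(X/Q)(1+X/(dNQ))^{-4}$. Hence $\|T\|\le R^{-1/192+o(1)}$. Put $\alpha=R^{-1/400}$. By Chebyshev's inequality, the set of $h\in\mathcal A$ with $|P(x(h))|>\alpha$ has mass $o(1)$.

\emph{Step 3: small values of $P$.} Fix the circle variables, and let $\mu'$ be the measure on the remaining ones. It is log-concave. We claim that, for some $H=(\log R)^{O(1)}$,
\begin{equation}\label{eq:moments}
\int|P|^2d\mu'\le H^2,\qquad\re\int P\,d\mu'\ge H^{-1}.
\end{equation}

The local factors $E_{g,\ell}$ of $E_g$ are bounded above and away from zero. For $\ell\nmid Np$, the integrals of $|E_{g,\ell}|^2$ and $|E_{g,\ell}|^4$ are $1+O(1/\ell)$, because $x_\ell$ has mean zero. The polynomial $S_g$ involves other variables. It has mean $1$, and $\int|S_g|^2d\mu'\le\sum_{n\le Y}d(n)^2/n$. This gives the first bound. It also gives $\int|E_g|^2d\mu'\ge(\log R)^{-O(1)}$ and
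\[
\int P\,d\mu'=\mathbb E_g\int\big(|E_g|^2+w_gE_g^2\big)\,d\mu'.
\]

In case (b), the local Rankin--Selberg representation is self-dual at every point of $\Omega$. So $E_g$ is real and $w_g$ takes values in $\{\pm1\}$. As $\Omega$ is connected, $w_g=1$ by Lemma \ref{lem:local}, and \eqref{eq:moments} follows.

In case (a), put $u=\ell_1^{-1/2}$ and $x=x_{\ell_1}$. Since $\chi_g\chi_h(\ell_1)=-1$, we have
\begin{equation}\label{eq:inert}
E_{g,\ell_1}=1-(a^2+x^2-2)u^2+u^4-iax(u-u^3)
\end{equation}
for a real number $a$ with $|a|=|\lambda_g(\ell_1)|\in[\delta,2]$. This is real and non-zero at $x=0$, and non-real elsewhere. By compactness, $|\int E_{g,\ell_1}^2|\le(1-c)\int|E_{g,\ell_1}|^2$ for some $c>0$ depending only on $\delta$ and $\ell_1$. Using the triangle inequality at the other primes, we again obtain \eqref{eq:moments}.

By \eqref{eq:moments} and Cauchy--Schwarz, $|\re P|\ge1/(2H)$ on a set of measure at least $1/(4H^4)$. The integers in $S_g$ have no prime factor below $\sqrt{\log R}$, so $P$ has total degree at most $D=\lceil\log R/\log\log R\rceil$. Apply \eqref{eq:CW} to $\re P$ with $\kappa=\log(4H^4)$. The first factor on the left is then $\gg1$. Integrating over the circle variables, we find
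\[
\mu\{|P|\le\alpha^{1/2}\}\ll(\log\log R)\,\alpha^{1/(2D)}=(\log R)^{-1/800+o(1)}.
\]

We have $|P|\le Y$ on $\Omega$. Put $k=\lfloor Y^2/(2\alpha^2)\rfloor$ and $\phi=(1-|P|^2/Y^2)^k$, which has degree at most $Y^4$ in each variable. Then $0\le\phi\le1$. Moreover $\phi\ge\half$ where $|P|\le\alpha$, and $\phi\le e^{-1/(4\alpha)}$ where $|P|>\alpha^{1/2}$. By \eqref{eq:transfer}, the set of $h$ with $|P(x(h))|\le\alpha$ has mass $o(1)$. Together with Step 2, this shows that $\mathcal A$ has mass $o(1)$.

\emph{Step 4: removing the weights.} Put
\[
D_h(s)=\sum_{(n,Np)=1}\frac{\bar\chi(n)\lambda_h(n^2)}{n^s}=\frac{L^{(Np)}(s,\Ad h)}{\zeta^{(Np)}(2s)}.
\]
By Rankin--Selberg, $\langle h,h\rangle\asymp QD_h(1)$. By Cauchy--Schwarz, it suffices to show that $\|D_h(1)\|\ll1$.

Write $Q=p^c$. The local parameter of $\pi_{h,p}$ has both breaks equal to $c/2-1$, so $\Ad h$ has conductor $O(Q^{3/2})$. Its $L$-function is entire \cite{GJ}, and the convexity bound gives $D_h(s)\ll_\eta Q^{3/8}|s|^{O(1)}$ on $\re s=\half+\eta$. Hence $D_h(1)$ equals its series smoothly truncated at $Q^{4/5}$, up to $O(1)$. By \eqref{eq:sieve}, a dyadic block $n\asymp X$ of this series has squared norm $O(1/X+X/Q)$. Summing over the blocks gives $\|D_h(1)\|\ll1$.
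\end{proof}

\subsection{The non-CM case}

\begin{proposition}\label{prop:nonCM}
If $\hh$ is not CM and $(\hg,\hh)$ is not degenerate, then \eqref{eq:V} fails.
\end{proposition}

\begin{proof}
Assume \eqref{eq:V}, and let $Z$, $F$ and a large $Q$ be as in Proposition \ref{prop:spread}. Choose a power $R$ of $p$ with $(\log Q)^2\le R\le(\log Q)^4$, and $y\in\mathcal Y$ with $\epsilon_y$ of conductor $R$. Since $Z$ is $G_F$-stable, \eqref{eq:galois} shows that for every $\sigma_0\in G_\Q$,
\[
L(\half,g_y^\sigma\times h)=0\qquad\text{for all }\sigma\in\sigma_0G_F\text{ and }h\in\sigma_0(Z).
\]
By \eqref{eq:orbit}, each coset gives $\gg R$ distinct forms $g_y^\sigma$. If $\hg$ has CM by $K$, this contradicts case (b) of Proposition \ref{prop:rare}.

Otherwise there is an inert prime $\ell_1\nmid Np$ with $a_{\ell_1}(\hg)\ne0$. For large $R$, the algebraic integer $a_{\ell_1}(g_y)$ is then non-zero. Its conjugates are bounded by $2\ell_1^{(l-1)/2}$, and their product has absolute value at least $1$. So a proportion $\gg1$ of them have absolute value at least $\half$. The same is true within some coset $\sigma_0G_F$. The corresponding forms $g_y^\sigma$ contradict case (a) of Proposition \ref{prop:rare}.
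\end{proof}

\subsection{The CM case}

Let $K'$ be an imaginary quadratic field with character $\varepsilon'$, and let $g$ be a fixed newform without CM by $K'$. For $q$ a power of $p$, let $\mathsf Q(u,v)=au^2+buv+cv^2$ be a primitive reduced form of discriminant $\operatorname{disc}(K')q^2$. Thus $a\le c$, $ac\asymp q^2$ and $\mathsf Q(u,v)\ge\half(au^2+cv^2)$. In particular, there are $O(X/q)$ pairs with $v\ne0$ and $\mathsf Q(u,v)\le X$.

\begin{lemma}\label{lem:nair}
For $q^{3/2}\le X\le q^3$, uniformly in $\mathsf Q$,
\[
\sum_{\substack{\mathsf Q(u,v)\le X,\ v\ne0\\ \mathsf Q(u,v)\text{ odd}}}|\lambda_g(\mathsf Q(u,v))|\ll\frac Xq(\log q)^{-1/18+o(1)}.
\]
\end{lemma}

\begin{proof}
We use Nair's bound, in the uniform form of \cite[Thm.~2]{BB}; see also \cite{He}. Let $\beta$ be multiplicative with $0\le\beta(n)\le d(n)$. Let $\phi\in\Z[u]$ be quadratic, with distinct roots and no fixed prime divisor, and let $\varrho(n)$ count its roots modulo $n$. If $U$ is large and the coefficients of $\phi$ are $U^{O(1)}$, then
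\[
\sum_{1\le u\le U}\beta(|\phi(u)|)\ll U\prod_{\ell\le U}\Big(1-\frac{\varrho(\ell)}\ell\Big)\sum_{n\le U}\frac{\beta(n)\varrho(n)}n.
\]

In our sum $|u|\le U=\sqrt{2X/a}$ and $|v|\le U'=\sqrt{2X/c}$, with $U\gg q^{1/4}$. Fix $v$. The content $k$ of $\mathsf Q(\cdot,v)$ divides $\gcd(a,v^2)$. Put $\phi=\mathsf Q(\pm\,\cdot,v)/k$. Its only possible fixed prime divisor is $2$, in which case this $v$ does not contribute. Let $\beta(\ell^i)=i+1$ for $\ell\mid av$, and $\beta(\ell^i)=|\lambda_g(\ell^i)|$ otherwise. Then $|\lambda_g(kn)|\le d(k)\beta(n)$.

For $\ell\nmid2pav\operatorname{disc}(K')$ we have $\varrho(\ell^i)=1+\varepsilon'(\ell)$. For the other primes $\varrho(\ell^i)\ll\min(\ell^{i-1},\ell^{i/2})$ \cite[Lemma 2]{BB}, so each contributes a factor $1+O(1/\ell)$. The term $u=0$ is negligible. The sum over $u$ is therefore
\[
\ll d(k)\,U(\log\log q)^{O(1)}\exp\Big(\sum_{\ell\le U}\frac{(1+\varepsilon'(\ell))(|\lambda_g(\ell)|-1)}\ell\Big).
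\]

As in \cite{EMS}, we use the inequality $t-1\le\half(t^2-1)-\frac1{18}(t^2-1)^2$ for $0\le t\le2$. For $t=|\lambda_g(\ell)|$, the number $t^2-1$ is the $\ell$-th coefficient of $\Ad g$. The functions $L(s,\Ad g)$ and $L(s,\Ad g\otimes\varepsilon')$ are finite and non-zero at $1$. The product $L(s,\Ad g\times\Ad g)L(s,\Ad g\times\Ad g\otimes\varepsilon')$ has a pole there. Hence the exponential is $O((\log q)^{-1/18})$. Finally,
\[
\sum_{1\le v\le U'}d(\gcd(a,v^2))\le U'\prod_{\ell\mid a}\big(1+O(1/\ell)\big)\ll U'(\log\log q)^{O(1)},
\]
and $UU'\asymp X/q$.
\end{proof}

\begin{proposition}\label{prop:CM}
If $\hh$ is CM and $(\hg,\hh)$ is not degenerate, then \eqref{eq:V} fails.
\end{proposition}

\begin{proof}
Assume \eqref{eq:V}, and let $K'$ be the CM field of $\hh$. Then $p$ splits in $K'$, and $\hg$ has no CM by $K'$ because the levels are coprime. Fix crystalline points $y,z$ of weights $l>m$. Put $g=g_y$, and write $h_z=\theta_\psi$ with $\psi$ a unitary Hecke character.

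The points of $\hh$ of weight $m$ correspond to the $\psi\phi$, where $\phi$ is a finite-order character of the $\Z_p$-extension of $K'$ ramified at only one prime above $p$. The associated twisted newform is $\theta_{\psi\chi}$ with $\chi=(\phi/\phi^c)^{1/2}$. Every finite-order character $\chi$ of the anticyclotomic Galois group $\Gamma\cong\Z_p$ arises in this way. By Corollary \ref{cor:wild}, $L(\half,g\times\theta_{\psi\chi})=0$ for all of them.

We say that we are in the \emph{self-dual case} if $\hg$ or $\hh$ has CM by $K$, and then put $\ell_1=1$. Otherwise choose $y$ so that $g$ has no CM by $K$. Then $g$ has no self-twist by $\varepsilon$, $\varepsilon'$ or the even character $\varepsilon\varepsilon'\neq1$. By Rankin--Selberg,
\[
\sum_\ell\frac{(1-\varepsilon(\ell))(1+\varepsilon'(\ell))|\lambda_g(\ell)|^2}\ell=\infty.
\]
So we can choose a prime $\ell_1\nmid Np$, inert in $K$ and split in $K'$, with $\lambda_g(\ell_1)\ne0$.

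Let $\cS$ be the set of primes dividing $2Np\ell_1$. Let $\mathbb E_\chi$ be the average over the characters of $\Gamma$ of exact order $p^j$. They have a common conductor $q\asymp p^j$, and $\theta_{\psi\chi}\in\cN(q^2)$. For each $\ell\in\cS\setminus\{p\}$ split in $K'$, choose a prime $\mathfrak l$ above it. The quantities $E$, $e_d$ and $w$ of Lemma \ref{lem:afe} are fixed Laurent polynomials in the $\chi(\mathfrak l)$, and $w$ is a monomial. We view them as functions on a compact torus $\Omega$ with Haar measure. Every monomial has the form $\chi(\fb)$, with $\fb$ an integral ideal prime to $\bar\fb$. We claim that, as $j\to\infty$,
\begin{equation}\label{eq:first}
\mathbb E_\chi\,\chi(\fb)A_d\longrightarrow\begin{cases}\rho&\text{if }\fb=(1),\\0&\text{otherwise,}\end{cases}\qquad
\rho=\frac{L^\cS(1,\Ad g\otimes\varepsilon\varepsilon')}{\zeta^\cS(2)}\in\mathbb R^\times.
\end{equation}

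Granting this, Lemma \ref{lem:afe} gives $\int_\Omega(|E|^2+wE^2)=0$. In the self-dual case, $E$ is real and $w=1$, as in Step 3 above, which is a contradiction. Otherwise, \eqref{eq:inert} shows that $wE^2$ has non-constant argument. Then $|\int wE^2|<\int|E|^2$, which is again a contradiction.

It remains to prove \eqref{eq:first}. Its left-hand side is
\[
\sideset{}{'}\sum_\fa\frac{\lambda_g(\mathrm N\fa)\psi(\fa)}{\sqrt{\mathrm N\fa}}\,W\Big(\frac{\mathrm N\fa}{dNq^2}\Big)\,\mathbb E_\chi\chi(\fa\fb).
\]
The average vanishes unless $\fa\fb$ is trivial in $\Gamma/p^{j-1}\Gamma$. Let $\cO_q$ be the order of conductor $q$ in $K'$. The kernel of $\operatorname{Pic}(\cO_q)\to\Gamma/p^{j-1}\Gamma$ has bounded order, so $\fa$ lies in one of $O(1)$ classes. The ideals in a class correspond to pairs $\pm(u,v)$, with $\mathrm N\fa=\mathsf Q(u,v)$ for a reduced form $\mathsf Q$ as above.

Consider first the terms with $v\ne0$, in a dyadic range $\mathrm N\fa\asymp X$. If $X\le q^{3/2}$ or $X\ge q^3$, the divisor bound and \eqref{eq:W} show that their total is $O(q^{-1/5})$. In the remaining range, Lemma \ref{lem:nair} bounds the total by
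\[
(\log q)^{-1/18+o(1)}\sum_X\frac{\sqrt X}q\Big(1+\frac X{q^2}\Big)^{-2}=o(1).
\]

The terms with $v=0$ have $\fa=u\fa_0$, with $\mathrm N\fa_0=a$. Suppose that $\fa_0\fb$ is not stable under conjugation. Its class has bounded order $k$, so $(\fa_0\fb)^k$ is generated by an element of $\cO_q\setminus\Z$. Such an element has norm $\gg q^2$, whence $a\gg q^{2/k}$. These terms contribute $O(q^{o(1)}a^{-1/2})=o(1)$.

If $\fa_0\fb$ is stable under conjugation, then $\fb=(1)$ and the class is trivial. These terms give
\[
\sideset{}{'}\sum_{u\ge1}\frac{\lambda_g(u^2)\,\chi_h\varepsilon'(u)}u\,W\Big(\frac{u^2}{dNq^2}\Big).
\]
The associated Dirichlet series is $L^\cS(s,\Ad g\otimes\varepsilon\varepsilon')/\zeta^\cS(2s)$. Its numerator is entire, as $\varepsilon\varepsilon'$ is even, and is non-zero at $1$. Moving the contour in the definition of $W$ to $\re s=-1/8$ shows that the sum tends to $\rho$.
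\end{proof}

In view of \S\ref{subsec:hida}, Propositions \ref{prop:nonCM} and \ref{prop:CM} prove Theorem \ref{thm:A}. The proof does not involve the base point except through $l_0,m_0$ modulo $2(p-1)$, so it applies equally to $(\hh,\hg)$.

\section{Comparison of classes}

In this section we deduce Theorem \ref{thm:B}. Let $\Sigma$ be a finite set of places containing those dividing $Np\infty$, and let $G_\Sigma$ be the Galois group of the maximal extension of $\Q$ unramified outside $\Sigma$.

\subsection{Selmer conditions}

We recall the definitions of \cite[\S5.3]{AOR}. The group $H^1_\cG(\Q,\Vf)$ consists of the classes in $H^1(G_\Sigma,\Vf)$ whose restriction at $p$ vanishes modulo the twist of $V_f\otimes\V_\hg^+\hat\otimes\V_\hh$. For $H^1_{\cG\cup+}$, this submodule is enlarged by the twist of $V_f^+\otimes\V_\hg\hat\otimes\V_\hh^+$. The first condition also makes sense for $\V_{\hg\hh}^\dagger$, for $\V_{\hg\hh}^\dagger\otimes\varepsilon$, and for their specializations.

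\begin{lemma}\label{lem:tf}
The $\Lambda_{\hg\hh}$-module $H^1(G_\Sigma,\V_{\hg\hh}^\dagger\otimes\varepsilon^i)$ is torsion-free for $i=0,1$.
\end{lemma}

\begin{proof}
A non-zero invariant vector in the residual representation would give an isomorphism $\bar\rho_g^\vee\cong\bar\rho_h\otimes\varepsilon^i\omega^j$, by irreducibility. Taking determinants, $\varepsilon$ would be congruent to a power of $\omega$. This is impossible, as $p$ is odd and $\varepsilon$ ramifies at a prime other than $p$. By d\'evissage, the quotient of $\V_{\hg\hh}^\dagger\otimes\varepsilon^i$ by any $\lambda\neq0$ has no invariants. Hence multiplication by $\lambda$ is injective on $H^1$.
\end{proof}

\subsection{Specializations}

Let $(y,z)$ be crystalline of weights $l>m$, and let $V$ be the specialization of $\V_{\hg\hh}^\dagger$ or of $\V_{\hg\hh}^\dagger\otimes\varepsilon$. We enlarge $L$ as needed. Put $V'=V^*(1)\cong V\otimes\varepsilon$, and choose dual lattices $T$ and $T'$. The ordinary filtrations at $p$ have four graded pieces $V^{\pm\pm}$, where the first sign refers to $g=g_y$ and the second to $h=h_z$. By purity, $H^1(\Q_v,V')=0$ for $v\ne p$, and each graded piece has vanishing $H^0$ and $H^2$ and one-dimensional $H^1$.

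Kings, Loeffler and Zerbes \cite[Prop.~8.1.7, \S11.4, Thm.~B]{KLZ} construct a class $\mathsf c\in H^1(G_\Sigma,T)$, and classes $\mathsf c_\ell\in H^1(\Q(\mu_\ell),T)$ for almost all primes $\ell$. They are unramified outside $\Sigma$ and have the following properties.
\begin{enumerate}
\item[(i)] Their images in the cohomology of $T^{--}$ at the places above $p$ vanish.
\item[(ii)] The corestriction of $\mathsf c_\ell$ is $P_\ell\,\mathsf c$, where $P_\ell\in\cO$ is congruent modulo $\ell-1$ to a unit multiple of $\det(\Fr_\ell-1\mid T)$.
\item[(iii)] The image of $\mathsf c$ in $H^1(\Q_p,V^{-+})$ is non-zero if and only if $L(\half,g\times h)\ne0$.
\end{enumerate}

\begin{proposition}\label{prop:selmer}
If $L(\half,g\times h)\ne0$, then $H^1_\cG(\Q,V')=0$.
\end{proposition}

\begin{proof}
Suppose that $\mathsf s\in H^1_\cG(\Q,V')$ is non-zero. Global reciprocity for $\mathsf c$ and $\mathsf s$ shows that their images in $H^1(\Q_p,V^{-+})$ and $H^1(\Q_p,V'^{+-})$ pair to zero. By (iii) the second image vanishes. After scaling, we may thus assume that $\mathsf s$ is a cocycle with values in $T'$, that it is locally trivial at the places of $\Sigma\setminus\{p\}$, and that it comes from $H^1(\Q_p,T'^{++})$ at $p$. We also fix a cocycle representing $\mathsf c$. Inertia acts on $T^{--}$ by a non-zero power of the cyclotomic character, so some $p^e$ kills $H^0(\Q_p,T^{--}/\Delta)$ for all $\Delta\in\cO\setminus\{0\}$.

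\emph{Step 1.} Let $\gamma\in G_\Sigma$ act trivially on $\mu_{p^\infty}$, and suppose that $\Delta=\det(\gamma-1\mid T)\ne0$. We claim that
\begin{equation}\label{eq:bounded}
p^e\big\langle(\gamma-1)^{-1}\mathsf c(\gamma),\mathsf s(\gamma)\big\rangle\in\cO.
\end{equation}

Let $n$ be a power of $p$ divisible by $p\Delta^2$. By Chebotarev, there is a large prime $\ell\equiv1\pmod n$ such that $\Fr_\ell$ and $\gamma$ agree modulo $n$, both on $T$ and under $\mathsf c$ and $\mathsf s$. Then $P_\ell$ is a unit multiple of $\Delta$. Let $\sigma$ generate the tame inertia at $\ell$. Apply Shapiro's lemma to $\mathsf c_\ell$, and push forward along
\[
\cO[\operatorname{Gal}(\Q(\mu_\ell)/\Q)]\longrightarrow(\cO/n)[\eta]/(\eta^2),\qquad\sigma\longmapsto1+\eta.
\]
By (ii), the resulting class is represented by a cocycle $P_\ell\,\mathsf c+\eta\,\mathsf k$. The cochain $\mathsf k$ becomes a cocycle modulo $\Delta$. Evaluating on the relation $\Fr_\ell\,\sigma=\sigma^\ell\,\Fr_\ell$ gives $(\gamma-1)\mathsf k(\sigma)=\pm P_\ell\,\mathsf c(\gamma)$ in $T/n$. Hence
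\[
\mathsf k(\sigma)\equiv\pm P_\ell(\gamma-1)^{-1}\mathsf c(\gamma)\pmod{\Delta T}.
\]

By (i), the projection of $P_\ell\,\mathsf c+\eta\,\mathsf k$ to $T^{--}$ is, at $p$, the coboundary of some $t_0+\eta t_1$. Then $t_0$ is invariant modulo $\Delta$, so it is killed by $p^e$ modulo $\Delta$. It follows that $p^e\mathsf k$ is trivial in $H^1(\Q_p,T^{--}/\Delta)$.

Now apply global reciprocity to $p^e\mathsf k$ and $\mathsf s$ modulo $\Delta$. Only the place $\ell$ can contribute, and its contribution is a unit multiple of $p^e\langle\mathsf k(\sigma),\mathsf s(\gamma)\rangle$. So this element is zero in $\cO/\Delta$, which is \eqref{eq:bounded}.

\emph{Step 2.} Let $\tau\in G_{\Q_p}$ be a Frobenius element acting trivially on $\mu_{p^\infty}$. Its eigenvalues on $V$ are $\pm\alpha_g^{\pm1}\alpha_h^{\pm1}$, where $\alpha_g$ and $\alpha_h$ are the unit roots. Since $l>m>1$, their complex absolute values differ from $1$. So they are not roots of unity, and $X=\log\tau$ is invertible on $V$.

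Let $H\subset G_\Sigma$ be the kernel of the action on $V$ and $\mu_{p^\infty}$. For $\sigma\in H$, take $\gamma=\sigma\tau^{k!}$ in \eqref{eq:bounded} and multiply by $k!$. As $k\to\infty$, we have $\gamma\to\sigma$ and $(\gamma-1)/k!\to X$. We obtain
\begin{equation}\label{eq:isotropic}
\big\langle X^{-1}\mathsf c(\sigma),\mathsf s(\sigma)\big\rangle=0\qquad(\sigma\in H).
\end{equation}

\emph{Step 3.} An irreducible constituent of $\Ad V_g$ either has $l-1$ among its Hodge--Tate weights, or is the odd quadratic character of a CM field of $g$ \cite{Ri}. The same holds for $h$. As $l\ne m$ and the levels are coprime, $\Ad V_g$ has no constituent in common with $\Ad V_h$. By parity, it has none in common with $\Ad V_h\otimes\varepsilon$ either. The first fact shows that $V$ is absolutely irreducible. Since
\[
\operatorname{Sym}^2V\cong L(\varepsilon)(1)\otimes\big(L\oplus\Ad V_g\otimes\Ad V_h\big),
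\]
the second shows that there is no non-zero symmetric equivariant pairing $V\times V\to L(1)$.

The Lie algebra of $G_\Sigma/H$ is reductive and acts semisimply on $V$ and $V'$. It has no invariants there, because $X$ is invertible. By the vanishing theorem of Hochschild--Serre and Lazard's comparison, $H^1(G_\Sigma/H,V)=H^1(G_\Sigma/H,V')=0$. So $\mathsf c$ and $\mathsf s$ restrict to non-zero equivariant homomorphisms on $H$.

The span of the pairs $(\mathsf c(\sigma),\mathsf s(\sigma))$, $\sigma\in H$, is thus a subrepresentation of $V\oplus V'$ surjecting onto both factors. By \eqref{eq:isotropic} and polarization, the quadratic form $\langle X^{-1}v,v'\rangle$ vanishes on it. It is therefore a proper subspace, hence the graph of an isomorphism $V\cong V'$. This gives a perfect equivariant pairing $[\,,]:V\times V\to L(1)$ with $[X^{-1}v,v]=0$ for all $v$. As $\tau$ preserves the pairing, $X^{-1}$ is skew-adjoint. Hence
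\[
[v,X^{-1}v']=-[X^{-1}v,v']=[X^{-1}v',v].
\]
So the pairing is symmetric, which is a contradiction.
\end{proof}

\subsection{The explicit comparison}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Torsion-freeness follows from Lemma \ref{lem:tf}, since $V_f\cong L\oplus L(\varepsilon)$.

Suppose that $(\hg,\hh)$ is not degenerate. By Theorem \ref{thm:A}, the crystalline pairs of weights $l>m$ with $L(\half,g_y\times h_z)\ne0$ are Zariski dense. By Lemma \ref{lem:tf} and generic base change, a non-zero class in $H^1_\cG(\Q,\V_{\hg\hh}^\dagger\otimes\varepsilon^i)$ would have a non-zero specialization at one of them. This is excluded by Proposition \ref{prop:selmer}. Hence $H^1_\cG(\Q,\Vf)=0$.

The quotient $H^1_{\cG\cup+}/H^1_\cG$ is a subquotient of the local $H^1$ at $p$ of the twist of $V_f^+\otimes\V_\hg^-\hat\otimes\V_\hh^+$. That module has rank one, by the local Euler characteristic formula. So $H^1_{\cG\cup+}(\Q,\Vf)$ has rank at most one. It contains $\kappa(f,\hg,\hh)$, whose image under the Perrin-Riou map is $\Lp\ne0$ \cite[Thm.~4.15]{AOR}. Thus its rank is one. Both hypotheses of \cite[Thm.~1.1]{AOR} are now verified. That theorem shows that $\BF(f,\hg,\hh)$ is balanced and satisfies \eqref{eq:main}. The right-hand side is non-zero by torsion-freeness.

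Suppose now that $(\hg,\hh)$ is degenerate. The three $p$-adic $L$-functions of Theorem \ref{thm:A} vanish. So $\BF(f,\hg,\hh)=0$, and both sides of \eqref{eq:main} are zero. By property (iii), the $(-+)$-components at $p$ of $\kappa_{\hg,\hh}$ and $\kappa_{\hg,\hh\otimes\varepsilon}$ vanish at a dense set of points, so they are torsion. Hence non-zero multiples of both classes satisfy the condition $\cG$.

On the other hand, $(\hh,\hg)$ is not degenerate. By Theorem \ref{thm:A}, the $\hh$-dominant functions $L_p(\hh,\hg)$ and $L_p(\hh\otimes\varepsilon,\hg)$ are non-zero. The second reciprocity law of \cite[Thm.~4.8]{AOR} then shows that both classes are non-torsion. They lie in different summands of $H^1(G_\Sigma,\Vf)$. Therefore $H^1_\cG(\Q,\Vf)$, and with it $H^1_{\cG\cup+}(\Q,\Vf)$, has rank at least two.
\end{proof}

\begin{thebibliography}{BLLS}

\bibitem[AOR]{AOR} R. Alonso, L. Omil-Pazos and \'O. Rivero, \emph{Anticyclotomic diagonal classes and Beilinson--Flach elements}, arXiv:2509.07564.

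\bibitem[BB]{BB} R. de la Bret\`eche and T. D. Browning, \emph{Sums of arithmetic functions over values of binary forms}, Acta Arith. \textbf{125} (2006).

\bibitem[BDV]{BDV} M. Bertolini, H. Darmon and R. Venerucci, \emph{Heegner points and Beilinson--Kato elements: a conjecture of Perrin-Riou}, Adv. Math. \textbf{398} (2022).

\bibitem[BLLS]{BLLS} N. Bergeron, P. Linnell, W. L\"uck and R. Sauer, \emph{On the growth of Betti numbers in $p$-adic analytic towers}, Groups Geom. Dyn. \textbf{8} (2014).

\bibitem[Ca]{Ca} W. Casselman, \emph{The restriction of a representation of $\GL_2(k)$ to $\GL_2(\mathfrak o)$}, Math. Ann. \textbf{206} (1973).

\bibitem[CE]{CE} F. Calegari and M. Emerton, \emph{Bounds for multiplicities of unitary representations of cohomological type in spaces of cusp forms}, Ann. of Math. \textbf{170} (2009).

\bibitem[CV]{CV} C. Cornut and V. Vatsal, \emph{Nontriviality of Rankin--Selberg $L$-functions and CM points}, London Math. Soc. Lecture Note Ser. \textbf{320} (2007).

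\bibitem[CW]{CW} A. Carbery and J. Wright, \emph{Distributional and $L^q$ norm inequalities for polynomials over convex bodies in $\mathbb R^n$}, Math. Res. Lett. \textbf{8} (2001).

\bibitem[DK]{DK} W. Duke and E. Kowalski, \emph{A problem of Linnik for elliptic curves and mean-value estimates for automorphic representations}, Invent. Math. \textbf{139} (2000).

\bibitem[Em]{Em} M. Emerton, \emph{On the interpolation of systems of eigenvalues attached to automorphic Hecke eigenforms}, Invent. Math. \textbf{164} (2006).

\bibitem[EMS]{EMS} P. D. T. A. Elliott, C. J. Moreno and F. Shahidi, \emph{On the absolute value of Ramanujan's $\tau$-function}, Math. Ann. \textbf{266} (1984).

\bibitem[GJ]{GJ} S. Gelbart and H. Jacquet, \emph{A relation between automorphic representations of $\GL(2)$ and $\GL(3)$}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{11} (1978).

\bibitem[Gr]{Gr} R. Greenberg, \emph{Elliptic curves and $p$-adic deformations}, CRM Proc. Lecture Notes \textbf{4} (1994).

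\bibitem[Ha]{Ha} M. Harris, \emph{$p$-adic representations arising from descent on abelian varieties}, Compositio Math. \textbf{39} (1979); correction, \textbf{121} (2000).

\bibitem[He]{He} K. Henriot, \emph{Nair--Tenenbaum bounds uniform with respect to the discriminant}, Math. Proc. Cambridge Philos. Soc. \textbf{152} (2012); erratum, \textbf{157} (2014).

\bibitem[Hi88]{Hi88} H. Hida, \emph{A $p$-adic measure attached to the zeta functions associated with two elliptic modular forms II}, Ann. Inst. Fourier \textbf{38} (1988).

\bibitem[Hi11]{Hi11} H. Hida, \emph{Hecke fields of analytic families of modular forms}, J. Amer. Math. Soc. \textbf{24} (2011).

\bibitem[Hi14]{Hi14} H. Hida, \emph{Hecke fields of Hilbert modular analytic families}, Contemp. Math. \textbf{614} (2014).

\bibitem[Ho]{Ho} R. Holowinsky, \emph{Sieving for mass equidistribution}, Ann. of Math. \textbf{172} (2010).

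\bibitem[HR]{HR} \emph{Higher-rank Euler system arguments without big-image hypotheses}, preprint, arXiv:2612.43967.

\bibitem[Hs]{Hs} M.-L. Hsieh, \emph{Special values of anticyclotomic Rankin--Selberg $L$-functions}, Doc. Math. \textbf{19} (2014).

\bibitem[Iw]{Iw} H. Iwaniec, \emph{Spectral methods of automorphic forms}, 2nd ed., Amer. Math. Soc., 2002.

\bibitem[Ja]{Ja} H. Jacquet, \emph{Automorphic forms on $\GL(2)$, Part II}, Lecture Notes in Math. \textbf{278} (1972).

\bibitem[Kh]{Kh} I. Khayutin, \emph{Joint equidistribution of CM points}, Ann. of Math. \textbf{189} (2019).

\bibitem[KLZ]{KLZ} G. Kings, D. Loeffler and S. L. Zerbes, \emph{Rankin--Eisenstein classes and explicit reciprocity laws}, Camb. J. Math. \textbf{5} (2017).

\bibitem[KM]{KM} E. Kowalski and P. Michel, \emph{The analytic rank of $J_0(q)$ and zeros of automorphic $L$-functions}, Duke Math. J. \textbf{100} (1999).

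\bibitem[Lo]{Lo} D. Loeffler, \emph{$p$-adic $L$-functions in universal deformation families}, Ann. Math. Qu\'e. \textbf{47} (2023).

\bibitem[PR]{PR} J. Polo and \'O. Rivero, \emph{Irregular weight-one Eisenstein series and Euler systems}, arXiv:2611.17210.

\bibitem[Ri]{Ri} K. Ribet, \emph{Galois representations attached to eigenforms with Nebentypus}, Lecture Notes in Math. \textbf{601} (1977).

\bibitem[Ru]{Ru} K. Rubin, \emph{Euler systems}, Ann. of Math. Stud. \textbf{147} (2000).

\bibitem[Sh]{Sh} G. Shimura, \emph{The special values of the zeta functions associated with cusp forms}, Comm. Pure Appl. Math. \textbf{29} (1976).

\bibitem[VO]{VO} J. Van Order, \emph{Rankin--Selberg $L$-functions in cyclotomic towers, II and III}, arXiv:1207.1673 and arXiv:1410.4915.

\end{thebibliography}

\end{document}
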